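\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Theorem}
\newtheorem{deduce}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{support}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\F}{{\cal F}}
\newcommand{\C}{{\cal C}}

\begin{document}
\begin{center}
{\bf\LARGE The Hamiltonian Theme in the Square of a Block: A Short Proof of the $\F_4$ Property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fleischner and Chia, completing joint work with Ekstein, proved that every $2$-connected graph $G$ has the $\F_4$ property: for distinct vertices $x_1,\dots,x_4$, the square $G^2$ has an $x_1x_2$-hamiltonian path containing distinct edges $x_3y_3$ and $x_4y_4$ of $G$. We give a short self-contained proof, based on ears and Euler tours. It uses neither $EPS$-graphs nor $DT$-graphs, and it assumes no earlier theorem on squares of graphs. The same induction yields the strong $\F_3$ property.
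\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{fc}. The square of a $2$-connected graph is hamiltonian by Fleischner's Theorem \cite{f74}, and it is even hamiltonian connected \cite{chjkn}. Short proofs of Fleischner's Theorem are due to \v R\'{\i}ha \cite{rih}, to Georgakopoulos \cite{geo}, and to Alstrup, Georgakopoulos, Rotenberg and Thomassen \cite{agrt}. Versions with prescribed edges of the graph were treated along such lines by Schaar \cite{sch} and by M\"uttel and Rautenbach \cite{mr}. For the $\F_4$ property, however, the only proof known to us is the original one. It rests on the theory of $EPS$-graphs and fills two papers, \cite{cef} for $DT$-graphs and \cite{fc} for the general case. Ekstein and Fleischner \cite{ef1} asked whether a much shorter proof exists, and observed in \cite{ef2} that the methods of the short proofs did not appear to provide one. We show that these methods suffice once the two prescribed vertices are placed at opposite ends of an ear decomposition.

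Graphs are finite and simple, apart from some auxiliary multigraphs. Two vertices are adjacent in $G^2$ if their distance in $G$ is $1$ or $2$. A path in $G^2$ {\em serves} the distinct vertices $v_1,\dots,v_k$ if it contains distinct edges $e_1,\dots,e_k$ of $G$ with $e_i$ incident to $v_i$.

\begin{define}
A graph $G$ has the {\em $\F_k$ property} if, for all distinct vertices $x_1,\dots,x_k$, some $x_1x_2$-hamiltonian path of $G^2$ serves $x_3,\dots,x_k$. It has the {\em strong $\F_3$ property} if, for all distinct $x_1,x_2,x_3$, some $x_1x_2$-hamiltonian path of $G^2$ serves $x_1,x_3$.
\end{define}

The following known results are quoted for comparison only. They will be deduced from Theorem \ref{chain} in Section 3.

\begin{theorem}[{\cite[Theorem 3]{f76}}] \label{thA}
If $v,w$ are distinct vertices of a $2$-connected graph $G$, then some hamiltonian cycle of $G^2$ contains three distinct edges of $G$, two incident to $v$ and the third to $w$.
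\end{theorem}

\begin{theorem}[{\cite[Theorems 3 and 4]{fc}}] \label{thB}
All $2$-connected graphs have both the strong $\F_3$ property and the $\F_4$ property.
\end{theorem}

An {\em ear} of a subgraph $H$ is a path of positive length whose ends lie in $H$ and whose edges and inner vertices do not. Besides Euler's theorem we use only the following standard facts (see \cite{die}). In a $2$-connected graph $G$, any two vertices lie on a cycle. If $H\subseteq G$ is $2$-connected, then each edge outside $H$ lies on an ear of $H$, and adding an ear to $H$ preserves $2$-connectedness; so $G$ arises from $H$ by adding ears one at a time. The union of $2$-connected graphs with two common vertices is $2$-connected. A $2$-connected graph is {\em edge-critical} if no edge can be deleted without destroying $2$-connectedness.

\begin{define}
Let $x\neq y$ be vertices of $G$. We call $G$ an {\em $xy$-chain}, with {\em terminals} $x,y$, if every vertex lies on an $xy$-path. As in \cite{cef}, $G^+$ denotes $G$ together with a new vertex $z$ and the edges $zx,zy$.
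\end{define}

Thus $G$ is an $xy$-chain if and only if $G^+$ is $2$-connected. In particular, a $2$-connected graph is an $xy$-chain for all $x\neq y$. If $c$ is a cutvertex of an $xy$-chain $G$, then $G-c$ has two components, one containing $x$ and the other $y$. Hence $G$ {\em splits at $c$} into an $xc$-chain and a $cy$-chain which share only $c$.

To serve two vertices $s$ and $t$, we put $s$ on the first cycle of an ear decomposition of $G^+$ and avoid $t$ as long as possible. The part left over is handled by contraction and induction, which takes care of $t$. The ears are then removed in reverse order, and the last step takes care of $s$. This works unless $s$ and $t$ are in one of a few special positions, which we treat directly.

Several ingredients are borrowed. Lemma \ref{ear}(ii) and the construction in Lemma \ref{step} (doubling, deleting and directing the edges of an ear, then shortcutting an Euler tour) come from \cite{agrt}, which builds on \cite{geo}. The covers of Section 2, and the contraction that produces one in Section 3, go back to \v R\'{\i}ha \cite{rih}. Lemma \ref{types} is an analogue, for arbitrary chains, of \cite[Theorem 1 and Corollary 2]{cef}. We prove all of these in the form needed.

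\section{Preparing for $\F_4$}

We begin by locating $2$-valent vertices.

\begin{support} \label{ear}
Let $H$ be a $2$-connected subgraph of a $2$-connected graph $G$, and let $P$ be an ear of $H$.

(i) If all inner vertices of $P$ (possibly none) are $2$-valent in $G$, then deleting the edges and inner vertices of $P$ from $G$ leaves a $2$-connected graph.

(ii) If $G$ is edge-critical, then some inner vertex of $P$ is $2$-valent in $G$.
\end{support}

\pf (i) Let $G'$ be the remaining graph and let $c\in V(G')$. Two vertices of $G'-c$ are joined by a path in $G-c$. If this path uses an edge of $P$, then it contains $P$, and we can replace $P$ by a path in $H-c$. So $G'-c$ is connected.

(ii) We use induction on the length of $P=v_0\dots v_m$. By (i), $m\geq2$. If $v_1$ is not $2$-valent, then $H\cup P$ has an ear $Q$ from $v_1$ to some vertex $u$. If $u\notin V(P)$, then $Q\cup v_1\dots v_m$ is an ear of $H$. Adding it to $H$ gives a $2$-connected graph with the ear $v_0v_1$, contrary to (i). So $u\in V(P)$; let $S$ be the subpath of $P$ between $v_1$ and $u$. Replacing $S$ by $Q$ in $H\cup P$ gives a $2$-connected graph of which $S$ is an ear. As $S$ is shorter than $P$, it has a $2$-valent inner vertex. \qed

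\begin{define}
Let $U\subseteq V(G)$. A {\em $U$-strand} is a sequence $a\,u_1\dots u_k\,b$, $k\geq1$, where $a,b\in U$ (possibly $a=b$), $au_1,u_kb\in E(G)$, and $u_1\dots u_k$ is a path in $G^2-U$, called the {\em core}. A {\em $U$-cover} is a set of $U$-strands whose cores partition $V(G)-U$. A cover $\C'$ {\em extends} a cover $\C$ if every core of $\C$ is a subpath of a core of $\C'$.
\end{define}

We view a $U$-cover as a multigraph on $U$, each strand being an edge or a loop joining its ends $a,b$.

The next lemma removes one ear. Its setting is as follows. Let $P=v_0v_1\dots v_m$ be a path, or a cycle with $v_0=v_m$, such that $v_0,v_m\in U$ and $I=\{v_1,\dots,v_{m-1}\}$ is non-empty and disjoint from $U$. We call $v_0v_1$ and $v_{m-1}v_m$ the {\em end-edges} of $P$. Let $\C$ be a $(U\cup I)$-cover. A set $J\subseteq E(P)$ is {\em balanced} if all vertices of $I$ have even degree in the multigraph $\C+J$. Going along $P$, one sees that there are exactly two balanced sets and that they are complementary. An even number of edges of $\C+J$ leave $I$, and therefore
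\begin{equation} \label{parity}
\mbox{if no strand joins $I$ to $U$, some balanced set contains both end-edges.}
\end{equation}

\begin{support} \label{step}
In this setting, let $w\in I$ be $2$-valent in $G$ and let $J$ be balanced. Suppose that $J$ contains an end-edge or that some strand joins $I$ to $U$. Then $\C$ extends to a $U$-cover $\C'$ with the following properties.

(i) $\C'$ contains all strands of $\C$ with both ends in $U$, and each vertex of $U$ has the same degree in $\C'$ as in $\C+J$.

(ii) If $J$ contains both end-edges and $s\in I-\{w\}$ is given, then $\C'$ can be chosen so that one of its cores contains an edge of $G$ incident to $s$.
\end{support}

\pf We first turn $P$ into one or two directed paths.
\begin{itemize}
\item If $J$ misses an end-edge, say $v_{m-1}v_m$, delete the end-edges not in $J$ and direct the rest of $P$ towards $v_{m-1}$.
\item If $J$ contains both end-edges but $J\neq E(P)$, delete one edge not in $J$, incident to $s$ if possible. Direct the two remaining paths away from $v_0$ and $v_m$.
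\item If $J=E(P)$, direct the two halves of $P$ towards $w$.
\end{itemize}
Call the resulting arcs {\em forward}. For each forward arc whose edge is not in $J$, add the opposite arc and call it {\em backward}. No arc enters $U$. Let $M$ be the multigraph formed by the arcs and the strands of $\C$, with $U$ identified to a single vertex $r$. Since $J$ is balanced, all degrees in $M$ are even. Moreover, $M$ is connected; in the first of the three cases this is where the hypothesis on $J$ is used.

We claim that $M$ has an Euler tour (ignoring directions) in which any two arcs entering the same vertex are consecutive. The only vertex that can be entered by two forward arcs is $w$, in the third case. No strand ends at $w$, so $w$ then has degree $2$ in $M$ and needs no attention. Any other vertex $v$ with more than one entering arc has exactly two: a forward arc, and a backward arc $v'\to v$ opposite to a forward arc $v\to v'$. Treat these vertices $v$ in their order along the directed paths, each time moving the heads of the two entering arcs to a new vertex $v^*$. When $v$ is treated, the arc $v\to v'$ is still in place, so $v$ and $v^*$ are joined through $v'$. Hence the multigraph stays connected, and its degrees stay even. An Euler tour of the final multigraph gives the required tour $T$.

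For each $v\in I$, {\em select} one passage of $T$ through $v$ that uses all arcs entering $v$. Cut $T$ at its visits to $r$. Write each piece as a sequence of vertices of $G$, beginning and ending in $U$, with the cores written out. Now erase every occurrence of a vertex of $I$ other than the selected one. Observe the following.
\begin{quote}
$(*)$ If a passage through $v\in I$ uses a strand or an arc leaving $v$, then the next term on that side is a neighbour of $v$ in $G$, lies outside $U$, and is not erased.
\end{quote}
Indeed, this term is an end of a core, or it is the head of the arc at its selected passage. An erased occurrence uses no entering arc, so $(*)$ applies on both of its sides, and the two terms next to it are adjacent in $G^2$. Every vertex outside $U$ now occurs exactly once. Thus the pieces have become the strands of a $U$-cover $\C'$, which extends $\C$ and satisfies (i).

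In the situation of (ii), either both edges of $P$ at $s$ are in $J$, or $s$ is the last vertex of a directed path. In both cases no backward arc enters $s$. As $s\neq w$, at most one arc enters $s$. So $(*)$ applies on one side of the selected passage through $s$, and it gives the required edge. \qed

\begin{deduce} \label{down}
Let $G$ be an $xy$-chain such that $G^+$ is edge-critical, and let $K$ be a cycle of $G^+$ through $z$.

(i) If $K\subseteq R\subseteq G^+$ and $R$ is $2$-connected, then every $V(R)$-cover of $G^+$ extends to a $V(K)$-cover. In particular, $G^+$ has a $V(K)$-cover.

(ii) If $Q$ is an ear of $K$, then the subpath of $K-z$ between the ends of $Q$ has an inner vertex that is $2$-valent in $G^+$.
\end{deduce}

\pf (i) Build $R$ from $K$ by adding ears. Each of them has a $2$-valent inner vertex by Lemma \ref{ear}(ii). Apply Lemma \ref{step} to the ears in reverse order, always with a balanced set containing an end-edge. For the last assertion, take $R=G^+$ and the empty cover.

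(ii) The subpath is an ear of the cycle obtained from $K$ by replacing it with $Q$, so Lemma \ref{ear}(ii) applies. \qed

Removing the first cycle as well produces a hamiltonian path, and one vertex can be served in doing so.

\begin{support} \label{close}
Let $G$ be an $xy$-chain with at least three vertices such that $G^+$ is edge-critical. Let $R\subseteq G^+$ be $2$-connected and contain $z$, and let $\C$ be a $V(R)$-cover of $G^+$. If $s\in V(R)-\{z\}$ and $G^+-s$ is not $2$-connected, then $G^2$ has an $xy$-hamiltonian path which serves $s$ and contains all cores of $\C$.
\end{support}

\pf Let $K$ be a cycle in $R$ through $z$ and $s$. We claim that some $w\in V(K)-\{z,s\}$ is $2$-valent in $G^+$. Otherwise each $v\in V(K)-\{z,s\}$ is an end of an ear of $K$. By Corollary \ref{down}(ii), the subpath of $K-z$ between the ends of this ear has a $2$-valent inner vertex, which can only be $s$. Hence $s$ is $2$-valent, $s\notin\{x,y\}$, and $v$ lies on a cycle through $z$ that avoids $s$. Take such a cycle for each of the two neighbours of $s$. Their union is $2$-connected, and the two edges at $s$ form an ear of it. So $G^+-s$ is $2$-connected by Lemma \ref{ear}(i), a contradiction.

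Extend $\C$ to a $V(K)$-cover by Corollary \ref{down}(i). No strand ends at $z$, so by (\ref{parity}) we may apply Lemma \ref{step}(ii) with $U=\{z\}$ and $P=K$. In the resulting cover $z$ has degree $2$, so there is just one strand. Its core is an $xy$-hamiltonian path of $(G^+)^2-z$ which serves $s$ and contains all cores of $\C$. It does not use the edge $xy$, since $|V(G)|\geq3$, and so it lies in $G^2$. \qed

\begin{define}
An $xy$-chain $G$ is of {\em path type} if some $xy$-hamiltonian path of $G^2$ serves $x,y$. It is of {\em cycle type} if $G^2$ has a hamiltonian cycle on which $x,y$ are not consecutive and whose four edges at $x$ and $y$ all belong to $G$.
\end{define}

\begin{support} \label{types}
Every $xy$-chain $G$ other than a single edge is of path type or of cycle type.
\end{support}

\pf After deleting edges we may assume that $G^+$ is edge-critical. Let $K$ be a cycle through $z$ and a vertex outside $U=\{x,y,z\}$. Put $P=K-z$, and let $I$ be the set of inner vertices of $P$. Some vertex of $I$ is $2$-valent; this is clear if $K=G^+$, and follows from Corollary \ref{down}(ii) otherwise. Take a $V(K)$-cover $\C$ of $G^+$. We extend it to a $U$-cover $\C'$ in which some strand joins $x$ to $y$. Note that no strand of either cover can end at $z$.

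If a strand of $\C$ joins $I$ to $U$, then Lemma \ref{step} applies to both balanced sets. Exactly one of them contains the edge of $P$ at $x$, so we can give $x$ odd degree in $\C'$. Then some strand joins $x$ to $y$. If no strand joins $I$ to $U$, use the balanced set given by (\ref{parity}). By Lemma \ref{step}(i), $\C'-\C$ then has degree $1$ at both $x$ and $y$, so it is a single strand joining them.

Thus $\C'$ is a connected multigraph on $\{x,y\}$. If its two degrees are odd, write out an Euler trail from $x$ to $y$, and erase all occurrences of $x$ and $y$ except the first and last terms. This shows that $G$ is of path type. If the degrees are even, write out an Euler tour, and erase all but one occurrence of each of $x$ and $y$. This shows that $G$ is of cycle type. In both cases each erased term lies between two of its neighbours in $G$, both belonging to cores. \qed

Finally, we need a simple operation. Let a path in $G^2$ serve $v$ by the edge $vv'$. Let $W$ be a path in $G^2$, possibly a single vertex, which is disjoint from it and whose ends are neighbours of $v$ in $G$. To {\em insert $W$ at $v$} is to replace $vv'$ by $vWv'$. The new path lies in $G^2$, serves $v$ by a new edge, and keeps its ends and all its other edges.

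An $ab$-chain $H\subseteq G$ of cycle type supplies two paths whose ends are neighbours of $a$. Deleting $a$ from the cycle gives a path $W_a(H)$ on $V(H)-\{a\}$, which contains an edge of $H$ incident to $b$. Erasing $b$ from this path gives a path $W^-_a(H)$ on $V(H)-\{a,b\}$.

\section{Arbitrary chains and $2$-connected graphs}

We prove the main result in a form suited to induction.

\begin{result} \label{chain}
Let $G$ be an $xy$-chain, and let $s,t$ be distinct vertices of $G$ with $\{s,t\}\neq\{x,y\}$. Then $G^2$ has an $xy$-hamiltonian path serving $s,t$.
\end{result}

\pf We use induction on $n=|V(G)|\geq3$. After deleting edges we may assume that $G^+$ is edge-critical. The induction hypothesis has the following consequence, which is trivial for a single edge.
\begin{quote}
$(**)$ If $H$ is an $ab$-chain with fewer than $n$ vertices and $v\in V(H)$, then $H^2$ has an $ab$-hamiltonian path serving $v$.
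\end{quote}

\medskip
{\em Case (A):} One of $s,t$, say $t$, is a cutvertex of $G$.

Split $G$ at $t$. By $(**)$, take a path serving $s$ in the chain that contains $s$, and a path serving $t$ in the other chain. Their union is as required.

\medskip
{\em Case (B):} One of $G^+-s$ and $G^+-t$, say $G^+-t$, is $2$-connected.

Then $t\notin\{x,y\}$, and $G-t$ is an $xy$-chain. Suppose that $t$ has a neighbour $p\neq s$ with $\{s,p\}\neq\{x,y\}$. By induction, $(G-t)^2$ has an $xy$-hamiltonian path serving $s,p$. Insert $t$ at $p$; the new edge $pt$ serves $t$.

If there is no such $p$, then $N(t)=\{x,y\}$ and $s\in\{x,y\}$, because $t$ has at least two neighbours. Say $s=x$. If $G-t$ is of path type, take a path serving $x,y$ and insert $t$ at $y$. Otherwise start with the path $xty$, which serves $x,t$. By Lemma \ref{types}, either this path is already hamiltonian, or $G-t$ is of cycle type and we insert $W^-_x(G-t)$ at $x$.

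\medskip
From now on assume that neither (A) nor (B) applies. For $v\in\{s,t\}-\{x,y\}$ the graph $G-v$ is connected, so $G^+-v$ has a cycle through $z$. Let $R_v$ be the block of $G^+-v$ containing this cycle. It contains every $2$-connected subgraph of $G^+-v$ that contains $z$. Hence every ear of $R_v$ in $G^+$ has $v$ as an inner vertex.

\medskip
{\em Case (C):} $t\notin\{x,y\}$ and $s\in V(R_t)$, or the same with $s,t$ interchanged.

Assume the former. Put $R=R_t$ and $D=V(G^+)-V(R)$. As (B) does not apply, $|D|\geq2$. Each vertex of $D$ lies on an ear of $R$, and this ear passes through $t$, so $D$ induces a connected graph. Therefore contracting $R$ to a vertex $r$, and discarding loops and parallel edges, turns $G^+$ into a $2$-connected graph $G^*$. It has fewer than $n$ vertices, since $|V(R)|\geq3$.

Choose a neighbour $u\neq t$ of $r$ in $G^*$. By induction, $(G^*)^2$ has an $ru$-hamiltonian path $ru_1\dots u_k$ serving $r,t$. Then $ru_1\in E(G^*)$, and the edge $e$ serving $t$ is an edge of $G$ on $u_1\dots u_k$. Delete from $u_1\dots u_k$ all edges that are not in $G^2$. The ends of a deleted edge are adjacent to $r$, and so are $u_1$ and $u_k=u$. Hence the remaining subpaths are the cores of a $V(R)$-cover of $G^+$, and one of them contains $e$.

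By Lemma \ref{close}, $G^2$ has an $xy$-hamiltonian path which serves $s$ and contains $e$. Since $e$ has both ends in $D$, it is not the edge serving $s$. So the path serves $s,t$.

\medskip
{\em Case (D):} $s,t\notin\{x,y\}$, $s\notin V(R_t)$ and $t\notin V(R_s)$.

This is the only case left, because $R_s$ and $R_t$ contain $x$ and $y$ whenever they are defined. Each of $R_s,R_t$ now contains the other; call this graph $R$. Every ear of $R$ passes through both $s$ and $t$. Direct each ear so that $s$ precedes $t$. If two ears had different first vertices, the union of their segments up to $s$ would contain an ear avoiding $t$. So all ears start at one vertex $p$, and likewise all end at one vertex $q$.

The union $L$ of all ears of $R$ is thus a $pq$-chain in $G$, which meets $R$ only in $p,q$ and contains all vertices outside $R$. Every $pq$-path in $L$ is an ear of $R$, so it passes through $s$ and then through $t$. Splitting $L$ at $s$ and $t$ gives a $ps$-chain $A$, an $st$-chain $B$ and a $tq$-chain $C$. Also, $G_0=R-z$ is an $xy$-chain containing $p$ and $q$. All four chains have fewer than $n$ vertices.

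\medskip
(1) Suppose that one of $A,B,C$ is of path type.

In this chain take a path serving both terminals. In each of the other two take, by $(**)$, a path serving the terminal farther from that chain. The three paths form a $pq$-hamiltonian path of $L^2$ serving $p,s,t,q$. This path is the only strand of a $V(R)$-cover, and the edges serving $s$ and $t$ lie in its core. Since $G^+-x$ is not $2$-connected, Lemma \ref{close} applies with $x$ in place of $s$ and gives the required path.

\medskip
(2) Suppose that none of $A,B,C$ is of path type. By Lemma \ref{types}, each is a single edge or of cycle type.

Assume first that $G_0^2$ has an $xy$-hamiltonian path serving $p,q$. At $p$, insert $s$ if $A$ is an edge, and $W_p(A)$ otherwise. At $q$, insert $t$ if $C$ is an edge, and $W_q(C)$ otherwise. The resulting path serves $s$ by an edge of $A$ and $t$ by an edge of $C$, and it misses only $V(B)-\{s,t\}$. If $B$ is not an edge, we finish by inserting $W^-_s(B)$ at $s$.

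If $G_0^2$ has no such path, then $\{p,q\}=\{x,y\}$ by the induction hypothesis, and $G_0$ is not of path type. Say $p=x$. By $(**)$, take paths in $A^2,B^2,C^2$ serving $x,s,t$, respectively. They form an $xy$-hamiltonian path of $L^2$ serving $x,s,t$. By Lemma \ref{types}, either $G_0$ is an edge and we are done, or we finish by inserting $W^-_x(G_0)$ at $x$. \qed

\begin{deduce} \label{main}
Theorems \ref{thA} and \ref{thB} hold. In particular, every $2$-connected graph has the $\F_4$ property.
\end{deduce}

\pf A $2$-connected graph $G$ is an $x_1x_2$-chain. Theorem \ref{chain} gives the $\F_4$ property with $(s,t)=(x_3,x_4)$, and the strong $\F_3$ property with $(s,t)=(x_1,x_3)$. For Theorem \ref{thA}, choose a neighbour $u\neq w$ of $v$, take a $vu$-hamiltonian path of $G^2$ serving $v,w$, and add the edge $uv$. \qed

\section{Final remarks}

As shown in \cite{fc}, a third vertex cannot be served in general. If $x,y$ are the $3$-valent vertices of $K_{2,3}$, then an $xy$-path in the square contains at most two edges of $K_{2,3}$.

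The hypothesis $\{s,t\}\neq\{x,y\}$ in Theorem \ref{chain} is also needed. Let $G$ be the cycle $xa_1a_2a_3yb_3b_2b_1x$. An $xy$-hamiltonian path of $G^2$ serving $x,y$ would have to contain both $a_1a_2a_3$ and $b_1b_2b_3$, joined by $a_1b_1$ or $a_3b_3$. Its second and its penultimate vertex would then be $a_3$ and $b_3$, or $a_1$ and $b_1$, so one of its end-edges would not be in $G$. Lemma \ref{types} shows what can be obtained instead in such a case.

The results of \cite{ef1,ef2} on hamiltonian cycles in the square of a block, and on the block structure of graphs with hamiltonian or hamiltonian connected square, depend on Theorem \ref{thB}. Corollary \ref{main} now supplies that part of their proofs.

\end{document}
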